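\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ex}{ex}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
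\newcommand{\Dsg}{D_{\mathrm{sg}}}

\title{Noncommutative resolutions in modular invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the invariant ring of a linear action of a group of order $p$ over an algebraically closed field of characteristic $p$. We determine exactly when $R$ has a noncommutative resolution. This happens if and only if the representation is a permutation module, up to at most one extra Jordan block of size $2$ or $p-1$. It is also equivalent to the completion of $R$ being factorial. In particular wild quotient singularities, even terminal ones, need not have noncommutative resolutions.

In the positive cases the resolutions are explicit, and they extend to finite groups without pseudo-reflections whose Sylow subgroup acts in the same way. We also determine when $R$ has a noncommutative crepant resolution.
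\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Noncommutative resolutions of quotient singularities}
A \emph{noncommutative resolution} (NCR) of a normal noetherian domain $R$ is an algebra of finite global dimension of the form $\End_R(M)$, with $M$ a nonzero finitely generated reflexive $R$-module \cite{DITV,SVdB}. If $R$ is Gorenstein and $\End_R(M)$ is a Cohen--Macaulay $R$-module then the resolution is called \emph{crepant} (an NCCR) \cite{VdB2}.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G\subset\GL(W)$ be a finite group and put $S=\Sym(W)$, $R=S^G$. If $G$ is \emph{small}, i.e.\ contains no pseudo-reflections, then $\End_R(S)$ is the skew group algebra $S\#G$ \cite{Au}. There are two very different cases.
\begin{enumerate}
\item[(i)] If $p\nmid |G|$ then $S\#G$ is an NCR. This is the starting point of the derived McKay correspondence \cite{BKR}, and there is a similar result for linearly reductive finite group schemes \cite{LY}.
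\item[(ii)] If $p$ divides $|G|$ (the ``wild'' case) then $S\#G$ has infinite global dimension; see e.g.\ \cite{Ya1}. Moreover $R$ is usually not Cohen--Macaulay \cite{ES}.
\end{enumerate}
In the wild case Yasuda has developed a motivic McKay correspondence, beginning with groups of order $p$ \cite{Ya2}; see \cite{Ya4} for the surrounding open problems. A categorical version needs a replacement for $S\#G$, and so one has to know whether wild quotient singularities have NCRs at all. The earlier examples known to us come from commutative resolutions with fibers of dimension at most one, via \cite{VdB1}.

In this paper we show that the answer is negative in general, and we solve the existence problem completely for groups of order $p$. For such a group the indecomposable representations are the Jordan blocks $V_1,\ldots,V_p$, with $\dim V_n=n$. The permutation modules are the sums of copies of $V_1$ and $V_p$.

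\begin{definition}
A representation of a group of order $p$ is \emph{nearly a permutation module} if it is of the form $W_1\oplus W_2$, where $W_1\in\{0,V_2,V_{p-1}\}$ and $W_2$ is a permutation module.
\end{definition}

\begin{theorem}\label{th:main}
Assume $|G|=p$ and let $\widehat R$ be the completion of $R$ at the origin. The following are equivalent.
\begin{enumerate}
\item $R$ has an NCR.
\item Some module-finite $R$-algebra of finite global dimension becomes a matrix algebra over the fraction field of $R$.
\item The class group $\Cl(\widehat R)$ is finitely generated.
\item $\widehat R$ is factorial.
\item $W$ is nearly a permutation module.
\end{enumerate}
\end{theorem}

By (2) the answer stays the same if one allows arbitrary faithful modules in the definition of an NCR, as in \cite{DITV}. The ring $R$ itself is always factorial. For $W=V_p$ the factoriality of $\widehat R$ is a theorem of Fossum and Griffith \cite{FG}.

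\subsection{Further results}
\subsubsection{The resolutions}
In the situation of Theorem \ref{th:main}(5) put $A=\Sym(W_1)$. If $G$ is small then our NCR is given by $M=(U\otimes_A S)^G$, where
\[
U=\begin{cases}
V_1\oplus\cdots\oplus V_p&\text{if $W_1=0$,}\\
J_0\oplus\cdots\oplus J_{p-1}&\text{if $W_1=V_2$,}\\
(A\#G)\oplus\bigoplus_{i=0}^{p-2}\Sym^i_AE&\text{if $W_1=V_{p-1}$ and $p>2$.}
\end{cases}
\]
Here the $J_j$ are certain ideals of $A\#G$ (see \S\ref{sec:two}) and $E$ is an equivariant extension of $A$ by $A^2$ (see \S\ref{sec:pminusone}). For $p=2$ every representation is a permutation module, and $R\oplus S$ always gives an NCR. Crepant resolutions are much rarer.

\begin{corollary}\label{cor:nccr}
Assume that $|G|=p$ and that $R$ is singular and Gorenstein. Then $R$ has an NCCR if and only if, up to trivial summands, either $p=2$ and $W=V_2^{\oplus2}$, or $p=3$ and $W=V_3$. In the other cases $R$ has no NCR.
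\end{corollary}

The two singularities in the corollary are known to have commutative crepant resolutions \cite{Ya2}.

\begin{remark}
If $m>p\ge3$ and $W=V_2^{\oplus m}$ then $\Spec R$ is terminal by \cite{Ya3}, but it has no NCR. If $p\ge5$ and $W=V_p$ then $R$ has an NCR, although it is not Cohen--Macaulay \cite{ES}.
\end{remark}

\subsubsection{Larger groups}
Both directions of Theorem \ref{th:main} have extensions to other groups.

\begin{theorem}\label{th:general}
Let $G\subset\GL(W)$ be a small finite group with Sylow $p$-subgroup $P$.
\begin{enumerate}
\item If $P$ permutes a basis of $W$ and all proper subgroups of $P$ are cyclic then $R$ has an NCR.
\item If $|P|=p$ and $W$ is nearly a permutation module for $P$ then $R$ has an NCR.
\item If $R$ has an NCR and the stabilizer $Q$ of some point of $W^*$ has order $p$ then $W$ is nearly a permutation module for $Q$.
\end{enumerate}
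\end{theorem}

For example, in characteristic two $R$ has an NCR whenever $G$ is small and $4\nmid|G|$. On the other hand, for $p\ge3$ the ring of $\SL_2(\FF_p)$-invariants of two or more vectors has none.

\subsubsection{Class groups}
The negative results rest on the following computation. Let $G=\langle g\rangle$ have order $p$, put $\Tr=1+g+\cdots+g^{p-1}$ and let $I\subset S$ be the ideal generated by $(g-1)W$. Define the $k$-vector spaces
\[
K_d=(I_d\cap\ker\Tr)/(g-1)S_d\qquad(d\ge1).
\]

\begin{theorem}\label{th:class}
Assume that $G$ is small of order $p$. Then $\Cl(\widehat R)$ is killed by $p$, and it has a separated filtration $\Cl(\widehat R)=\Cl^1\supset\Cl^2\supset\cdots$ with $\Cl^d/\Cl^{d+1}\cong K_d$.
\end{theorem}

\subsection{Proof outline}
Dao, Iyama, Takahashi and Vial \cite{DITV} observed that a large class group obstructs the existence of an NCR. We compute $\Cl(\widehat R)$ by Galois descent and successive approximation, as Fossum and Griffith do for the regular representation. The new point is that all obstructions to the approximation can be removed after lifting to a permutation module (\S\ref{sec:class}).

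For existence we first prove that adding a permutation module to $W$ preserves finiteness of global dimension, for suitable equivariant endomorphism rings (\S\ref{sec:perm}). This leaves the blocks $V_2$ and $V_{p-1}$. For $V_2$ we use a chain of lattices, in the spirit of Iyama \cite{Iy} and Leuschke \cite{Le} (\S\ref{sec:two}). For $V_{p-1}$ we compare the singularity category of $A\#G$ with that of the non-normal surface $t^p=Nw^p$, to which the same chain construction applies (\S\ref{sec:pminusone}).

\subsection{The general case}
We do not obtain a classification for arbitrary finite groups. In particular we leave the following question open.

\begin{question}
Does Theorem \ref{th:general}(1) hold without the hypothesis on the subgroups of $P$?
\end{question}

\section{Notation and conventions}
Unadorned tensor products are over $k$. If a finite group $G$ acts on a commutative ring $S$ then a $(G,S)$-module is a left $S\#G$-module. We write $\add M$ for the category of direct summands of finite sums of copies of $M$, and we view $\Hom(M,X)$ as a right $\End(M)$-module. Homomorphisms between graded modules are not required to preserve degrees.

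If $G=\langle g\rangle$ has order $p$ then $\Nm(u)=u\,g(u)\cdots g^{p-1}(u)$. For a representation $X$ we identify $H^1(G,X)$ with $\ker(\Tr|_X)/(g-1)X$. Its dimension is the number of Jordan blocks of $X$ of size less than $p$.

\begin{definition}
Let $G$ act linearly on a polynomial ring $S$, where $S=k$ is allowed. A graded $(G,S)$-module $M$ is \emph{resolving} if it is free of finite rank over $S$, if $S\#G\in\add M$, and if $\End_{G,S}(M)$ has finite global dimension.
\end{definition}

If $G$ is small then $\Spec S\to\Spec R$ is a $G$-torsor outside codimension two. Hence $(-)^G$ is an equivalence between reflexive $(G,S)$-modules and reflexive $R$-modules. So in that case a resolving module $M$ yields the NCR $\End_R(M^G)=\End_{G,S}(M)$.

\section{Preliminaries}
\subsection{Criteria for finite global dimension}
Let $\Lambda$ be a $\ZZ$-graded algebra which is module-finite over a finitely generated connected graded commutative $k$-algebra $R$. Let $\overline\Lambda$ be the quotient of the finite dimensional algebra $\Lambda/R_{>0}\Lambda$ by its radical. This is a graded $\Lambda$-module.

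\begin{lemma}\label{lem:graded}
If $\overline\Lambda$ has finite projective dimension then $\Lambda$ has finite global dimension.
\end{lemma}
\begin{proof}
This is standard. Minimal graded resolutions show that the graded global dimension is finite, and for a $\ZZ$-graded ring this implies that the global dimension is finite \cite{NVO}.
\end{proof}

The next lemma is a version of a result of Auslander, Platzeck and Todorov \cite{APT}.

\begin{lemma}\label{lem:idem}
Let $e$ be an idempotent in a ring $\Lambda$. Assume that $e\Lambda e$ and $\Lambda/\Lambda e\Lambda$ have finite right global dimension and that $\Lambda e\Lambda$ is a projective right module. Then $\Lambda$ has finite right global dimension.
\end{lemma}
\begin{proof}
Since $\Lambda/\Lambda e\Lambda$ has projective dimension at most one, the modules killed by $e$ have bounded projective dimension over $\Lambda$. For a right module $X$ choose a projective resolution $F_\bullet$ of $Xe$ over $e\Lambda e$, of length at most the global dimension of $e\Lambda e$. Then $F_\bullet\otimes_{e\Lambda e}e\Lambda$ is a complex of projectives mapping to $X$, and the homology of the cone is killed by $e$. This bounds the projective dimension of $X$.
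\end{proof}

\subsection{Reduction to a Sylow subgroup}
\begin{lemma}\label{lem:sylow}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $M$ be a resolving $(P,S)$-module with $\Res^G_P\Ind^G_PM\in\add M$. Then $M'=\Ind_P^GM$ is a resolving $(G,S)$-module.
\end{lemma}
\begin{proof}
Only the global dimension needs to be checked. Let $c$ be the global dimension of $\End_{P,S}(M)$ and let $L$ be a finitely generated $(G,S)$-module. A projective resolution of $\Hom_{P,S}(M,L)$ comes from a complex
\[
0\to M_c\to\cdots\to M_0\to\Res L\to0,\qquad M_i\in\add M,
\]
which is exact after applying $\Hom_{P,S}(M,-)$. We have
\[
\Hom_{G,S}(M',\Ind(-))=\Hom_{P,S}(\Res M',-)
\]
and $\Res M'\in\add M$. So the induced complex is exact after applying $\Hom_{G,S}(M',-)$. As $p\nmid[G:P]$, $L$ is a summand of $\Ind\Res L$. Hence $\Hom_{G,S}(M',L)$ has projective dimension at most $c$. Every finitely generated $\End_{G,S}(M')$-module has a second syzygy of this form.
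\end{proof}

\section{Class groups of completed invariant rings}\label{sec:class}
\subsection{The obstruction}
We recall the argument of \cite{DITV} in the form we need.

\begin{proposition}\label{prop:obstruction}
Let $R$ be a normal domain of finite type over $k$ and let $\widehat R$ be its completion at a maximal ideal. Assume that some module-finite $R$-algebra $\Lambda$ of finite global dimension becomes a matrix algebra over the fraction field of $R$. Then $\Cl(\widehat R)$ is finitely generated.
\end{proposition}
\begin{proof}
The ring $\widehat\Lambda=\Lambda\otimes_R\widehat R$ is noetherian and semiperfect. Its simple modules are simple $\Lambda$-modules, so they have finite projective dimension by flat base change. Hence $\widehat\Lambda$ has finite global dimension, and the Grothendieck group $G_0(\widehat\Lambda)$ is generated by the finitely many indecomposable projectives.

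Choose $0\ne f\in R$ such that $\Lambda_f$ is a matrix algebra over $R_f$. Localization and the first Chern class give surjections
\[
G_0(\widehat\Lambda)\to G_0(\widehat\Lambda_f)\cong G_0(\widehat R_f)\to\Cl(\widehat R_f).
\]
Finally, the kernel of $\Cl(\widehat R)\to\Cl(\widehat R_f)$ is generated by the prime divisors of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}
Let $\mathfrak m$ be the maximal ideal of $\widehat S$, and write $u_d$ for the component of degree $d$ of $u\in\widehat S$. The ring $\widehat S$ is factorial and it is unramified in codimension one over $\widehat R=\widehat S^G$. By Samuel's theorem \cite{Sa} we therefore have $\Cl(\widehat R)=H^1(G,\widehat S^\times)$. Since $H^1(G,k^\times)=0$ this gives
\[
\Cl(\widehat R)=\{u\in1+\mathfrak m\mid\Nm(u)=1\}\big/\{g(v)/v\mid v\in1+\mathfrak m\},
\]
a group killed by $p$. Let $\Cl^d$ consist of the classes with a representative in $1+\mathfrak m^d$.

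Let $u\in1+\mathfrak m^d$ have norm one. Then $\Tr u_d=0$. The group $G$ acts trivially on the domain $\widehat S/I\widehat S$, so the image $\bar u$ of $u$ satisfies $\bar u^p=1$. Thus $\bar u=1$ and $u_d\in I_d$. If $u=g(v)/v$ then $(g-1)v=(u-1)v$, and hence $u_d=(g-1)v_d$. So $u\mapsto u_d$ defines a homomorphism
\begin{equation}\label{eq:leading}
\Cl^d\to K_d.
\end{equation}
If $u_d=(g-1)h$ with $h\in S_d$ then $u(1+h)/g(1+h)\in1+\mathfrak m^{d+1}$. Hence the kernel of \eqref{eq:leading} is $\Cl^{d+1}$. If the class of $u$ lies in every $\Cl^d$ then this step can be repeated indefinitely. The product of the factors $1+h$ converges, so the class is trivial. Thus the filtration is separated.

It remains to prove that \eqref{eq:leading} is surjective. Choose generators $z_1,\ldots,z_m$ of the $kG$-module $W$ and put
\[
S'=k[x_{ij}\mid1\le i\le m,\ j\in\ZZ/p],\qquad g(x_{ij})=x_{i,j+1}.
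\]
Let $I'\subset S'$ be generated by the differences $x_{i,j+1}-x_{ij}$. The equivariant surjection $S'\to S$, $x_{ij}\mapsto g^jz_i$ maps $I'$ onto $I$. Given $f\in I_d$ with $\Tr f=0$, lift it to $f'\in I'_d$ and put
\[
b=\Nm(1+f')/(1+\Tr f')\in\widehat{S'}.
\]
Then $b$ is invariant, and the components of $b-1$ lie in $I'^2$ and have degree at least $2d$. By Lemma \ref{lem:norm} below $b=\Nm(v)$, where $v-1$ has order at least $2d$. The image of $(1+f')/v$ in $\widehat S$ has norm $1+\Tr f=1$, and it is congruent to $1+f$ modulo $\mathfrak m^{d+1}$. This finishes the proof. \qed

\medskip

The following lemma was needed in the last step.

\begin{lemma}\label{lem:norm}
Let $b\in\widehat{S'}$ be invariant. Assume that the components of $b-1$ lie in $I'^2$ and have degree at least $n\ge1$. Then $b=\Nm(v)$ for some $v$ such that $v-1$ has order at least $n$.
\end{lemma}
\begin{proof}
We claim that every homogeneous invariant $a\in I'^2$ is the trace of a homogeneous element of $I'$. The ideal $I'$ is the kernel of $\pi:S'\to k[y_1,\ldots,y_m]$, $x_{ij}\mapsto y_i$. Put $N_i=\prod_jx_{ij}$. As $G$ permutes the monomials we may write $a=\phi(N_1,\ldots,N_m)+\Tr h$. Applying $\pi$ gives $\phi(y_1^p,\ldots,y_m^p)=0$, so $\phi=0$. Since $a\in I'^2$ we also have
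\[
0=\pi\Bigl(\frac{\partial a}{\partial x_{i0}}\Bigr)=\sum_j\pi\Bigl(\frac{\partial h}{\partial x_{ij}}\Bigr)=\frac{\partial\,\pi(h)}{\partial y_i}
\]
for all $i$. Hence $\pi(h)=\psi(y_1^p,\ldots,y_m^p)$ for some polynomial $\psi$. Then $h-\psi(N_1,\ldots,N_m)$ lies in $I'$ and has trace $a$, which proves the claim.

Now write $b_n=\Tr h$ with $h\in I'_n$. The element $\Nm(1+h)$ is the sum of $1+b_n$ and terms of higher degree in $I'^2$. So $b/\Nm(1+h)$ satisfies the hypotheses with $n+1$ in place of $n$. We iterate and pass to the limit.
\end{proof}

\subsection{Classes of degree two}
\begin{proposition}\label{prop:degreetwo}
If $|G|=p$ and $W$ is not nearly a permutation module then $K_2\ne0$.
\end{proposition}
\begin{proof}
There are two cases.
\begin{enumerate}
\item $W$ has a summand $V_a\oplus V_b$ with $1<a,b<p$. Put $X=V_a\otimes V_b$.
\item $W$ has a summand $V_a$ with $3\le a\le p-2$. Put $b=a$ and $X=\Sym^2V_a$.
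\end{enumerate}
In both cases $p$ is odd, $X$ is a summand of $S_2$, and
\begin{equation}\label{eq:X}
p\nmid\dim X,\qquad(g-1)^{a+b-1}X=0,\qquad\dim X>a+b-1.
\end{equation}
Let $\lambda\in X^*$ be the product of nonzero invariant linear forms on $V_a$ and $V_b$. Then $X\cap I=\ker\lambda$, so $K_2$ contains the kernel of $\lambda:H^1(G,X)\to k$.

Assume that this kernel is zero. By \eqref{eq:X} $X$ is not free. So it has exactly one non-free Jordan block, and $\lambda$ does not vanish on $\ker\Tr$. Again by \eqref{eq:X} $X$ has more than one block. Hence it has a free block, and therefore $a+b-1\ge p$.

Identify $V_a^*$ and $V_b^*$ with the polynomials in $s$ of degree less than $a$ and in $t$ of degree less than $b$, with $g$ acting by translation by $1$. We may assume that $\lambda$ is the constant $1$. Choose $0\le i<a$ and $0\le j<b$ with $i+j=p-1$. Then
\[
\Tr(s^it^j)=\sum_{c\in\FF_p}(s+c)^i(t+c)^j=-1.
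\]
In case (2) we replace $s^it^j$ by $(s^it^j+s^jt^i)/2$. In either case $\lambda\in\Tr(X^*)$, so $\lambda$ vanishes on $\ker\Tr$. This is a contradiction.
\end{proof}

\section{Adding a permutation module}\label{sec:perm}
Let $P$ be a finite group acting linearly on a polynomial ring $A$. Let $\Omega$ be a finite $P$-set and put $B=k[x_\omega\mid\omega\in\Omega]$.

\begin{proposition}\label{prop:perm}
Let $U$ be a resolving $(P,A)$-module such that $U\otimes k[P/H]\in\add U$ for all subgroups $H\subset P$. Then $U\otimes B$ is a resolving $(P,A\otimes B)$-module.
\end{proposition}
\begin{proof}
The algebra
\[
\Lambda=\End_{P,A\otimes B}(U\otimes B)=\bigoplus_{d\ge0}\Hom_{P,A}(U,U\otimes B_d)
\]
has, besides its total grading, a grading by $d$. For the latter $\Lambda_0=\End_{P,A}(U)$. Tensor the complex of Lemma \ref{lem:split} below with $U$ and apply
\[
\Hom_{P,A\otimes B}(U\otimes B,-)=\Hom_{P,A}(U,-).
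\]
The result is exact, since the tensored complex is contractible as a complex of $(P,A)$-modules. By hypothesis $U\otimes F_i\in\add U$. So we obtain a finite projective resolution of the $\Lambda$-module $\Lambda_0$. As $\Lambda_0$ has finite global dimension, all $\Lambda_0$-modules have finite projective dimension over $\Lambda$.

Put $R=(A\otimes B)^P$. The image of $\bigoplus_{d>0}\Lambda_d$ in the finite dimensional bigraded algebra $\Lambda/R_{>0}\Lambda$ is nilpotent. Hence $\overline\Lambda$ is a $\Lambda_0$-module and Lemma \ref{lem:graded} applies.
\end{proof}

The Koszul complex does not split equivariantly in general. We use its barycentric subdivision instead.

\begin{lemma}\label{lem:split}
There is a finite complex of $(P,B)$-modules
\[
0\to F_n\otimes B\to\cdots\to F_0\otimes B\to k\to0
\]
which is contractible as a complex of $kP$-modules, and in which the $F_i$ are finite dimensional permutation modules.
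\end{lemma}
\begin{proof}
Let $F_i$ have as basis the chains $\emptyset=T_0\subsetneq T_1\subsetneq\cdots\subsetneq T_i\subset\Omega$. The differential is the alternating sum of the maps which delete one of $T_1,\ldots,T_i$, where deleting $T_i$ comes with the coefficient $\prod_{\omega\in T_i\setminus T_{i-1}}x_\omega$. Give a chain the multidegree of $\prod_{\omega\in T_i}x_\omega$. Then the complex is $\ZZ^\Omega$-graded.

In multidegree zero it is the identity of $k$. In a nonzero multidegree with support $T$ it is the augmented chain complex of the poset of nonempty subsets of $T$. This is contracted by appending the largest element $T$ to a chain, with the usual sign. These contractions are permuted by $P$, so their sum is equivariant.
\end{proof}

\begin{remark}\label{rem:orderp}
If $|P|=p$ then the condition in Proposition \ref{prop:perm} holds for every resolving $U$, because $U\otimes kP$ is a free $A\#P$-module.
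\end{remark}

\section{The Jordan block of size two}\label{sec:two}
\subsection{A chain of lattices}
The following setting covers both this section and the next. Let $A=k[x,y]$ and let $\Gamma\supset A$ be a noetherian $k$-algebra of finite global dimension in which $x$ is central. Assume that $\delta\in\Gamma$ has the following properties.
\begin{enumerate}
\item $1,\delta,\ldots,\delta^{p-1}$ is a basis of $\Gamma$ as a left $A$-module.
\item $\delta a-a\delta\in A+x\Gamma$ for all $a\in A$.
\item $\Pi=\bigoplus_{i=0}^{p-1}Ax^i\delta^i$ is a subring of $\Gamma$.
\end{enumerate}
For $0\le j\le p-1$ consider the two-sided ideals
\begin{equation}\label{eq:J}
J_j=\Pi\cap x^j\Gamma=\bigoplus_{i=0}^{p-1}Ax^{\max(i,j)}\delta^i
\end{equation}
of $\Pi$ as left modules. Thus $J_0=\Pi$ and $J_{p-1}=x^{p-1}\Gamma$.

\begin{proposition}\label{prop:chain}
$\End_\Pi(J_0\oplus\cdots\oplus J_{p-1})$ has finite global dimension.
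\end{proposition}
\begin{proof}
Since $J_i[1/x]=\Pi[1/x]=\Gamma[1/x]$ and $x^i\in J_i$, every homomorphism $J_i\to J_j$ is right multiplication by $x^{j-i}\beta$ for a unique $\beta\in\Gamma$. Let $\bar\beta$ be its image in $\Gamma/x\Gamma$. Assume $j\le p-2$. Then the homomorphism lands in $J_{j+1}$ if and only if $\bar\beta=0$.

The image of $x^{-i}J_i$ in $\Gamma/x\Gamma$ is $D_i=\bigoplus_{l\le i}k[y]\delta^l$. Hence $D_i\bar\beta\subset D_j$. Suppose that $\bar\beta\ne0$ and let $r\le j$ be its degree in $\delta$. By (2), $\delta^{j+1-r}\bar\beta$ has degree exactly $j+1$. So $\delta^{j+1-r}\notin D_i$, which means $r\le j-i$. We conclude that
\begin{equation}\label{eq:reject}
\begin{gathered}
\Hom_\Pi(J_i,J_j)=\Hom_\Pi(J_i,J_{j+1})\quad\text{for }i>j,\\
\End_\Pi(J_j)/\Hom_\Pi(J_j,J_{j+1})=k[y].
\end{gathered}
\end{equation}
For the second formula we also use that $J_jA\subset J_j$.

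Put $M_j=J_j\oplus\cdots\oplus J_{p-1}$ and $\Lambda_j=\End_\Pi(M_j)$. We show by descending induction that $\Lambda_j$ has finite global dimension. For $j=p-1$ we have $\Lambda_j=\Gamma^{\mathrm{op}}$. For $j\le p-2$ let $e\in\Lambda_j$ be the projection on $M_{j+1}$. Then $e\Lambda_je=\Lambda_{j+1}$. By \eqref{eq:reject}
\[
\Lambda_je\Lambda_j=\Hom_\Pi(M_j,J_{j+1}\oplus M_{j+1})
\]
is a projective right module and $\Lambda_j/\Lambda_je\Lambda_j=k[y]$. Now apply Lemma \ref{lem:idem}.
\end{proof}

\subsection{Application to a transvection}
Let $P=\langle g\rangle$ have order $p$ and let $A=\Sym(W_1)$ for a faithful representation $W_1$. The normalizer of $P$ in $\GL(W_1)$ acts on $A\#P$. We call a $(P,A)$-module \emph{intrinsic} if its isomorphism class is preserved by twisting with these automorphisms.

\begin{proposition}\label{prop:two}
If $W_1=V_2$ then there is an intrinsic resolving $(P,A)$-module.
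\end{proposition}
\begin{proof}
Write $A=k[x,y]$ with $gx=x$ and $gy=y+x$. Then $A^P=k[x,y^p-x^{p-1}y]$, and $A$ is free over $A^P$ with basis
\[
y^{(i)}=y(y-x)\cdots(y-(i-1)x)/i!\qquad(0\le i\le p-1).
\]
Hence $\Gamma=\End_{A^P}(A)$ is a matrix algebra over a polynomial ring. The operator $\delta=x^{-1}(g-1)$ lies in $\Gamma$, and $\delta y^{(i)}=y^{(i-1)}$, $\delta1=0$. So the matrix $(\delta^iy^{(j)})_{i,j}$ is unitriangular, which gives (1). Condition (2) follows from $\delta a=g(a)\delta+\delta(a)$. Finally $\Pi=\bigoplus_iA(g-1)^i=A\#P$.

By \eqref{eq:J} and Proposition \ref{prop:chain}, $U=\bigoplus_jJ_j$ is resolving. The normalizer of $P$ preserves $\Gamma$ and the line $kx$, and hence each $J_j$.
\end{proof}

\section{The Jordan block of size $p-1$}\label{sec:pminusone}
In this section $p>2$ and $P=\langle g\rangle$ has order $p$. It permutes the variables of $\widetilde A=k[x_0,\ldots,x_{p-1}]$ cyclically. Put
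\[
\sigma=x_0+\cdots+x_{p-1},\qquad N=x_0\cdots x_{p-1},\qquad A=\widetilde A/(\sigma)=\Sym(V_{p-1}).
\]
Let $E$ be the free $A$-module with basis $s,t,w$ in degrees $0,0,-1$ and with $P$-action
\[
gs=s+x_0w-t,\qquad gt=t,\qquad gw=w.
\]
Our aim is the following result, which is proved in \S\ref{sec:finish}.

\begin{proposition}\label{prop:pminusone}
$U=(A\#P)\oplus\bigoplus_{i=0}^{p-2}\Sym_A^iE$ is an intrinsic resolving $(P,A)$-module.
\end{proposition}

\subsection{Computing $H^*(P,A)$}
Let $\eta\in H^1(P,A_1)$ be the class of $x_0$. It is nonzero because $x_0$ generates $A_1$.

\begin{lemma}\label{lem:cohomology}
For $i\ge1$ we have
\[
H^i(P,A)=k[N]\otimes\bigl(H^i(P,k)\oplus H^{i-1}(P,k)\eta\bigr),
\]
and this is a free $k[N]$-module of rank two.
\end{lemma}
\begin{proof}
As a $kP$-module $\widetilde A$ is the sum of $k[N]$ and a free module. So for $i\ge1$ the group $H^i(P,\widetilde A)=k[N]\otimes H^i(P,k)$ lives in degrees divisible by $p$, and $\sigma$ acts on it as zero. We obtain exact sequences
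\[
0\to k[N]\otimes H^i(P,k)\to H^i(P,A)\to k[N]\otimes H^{i+1}(P,k)\to0.
\]
The last map is $H^*(P,k)$-linear up to sign, and it sends $\eta$ to a generator of $H^2(P,k)$. Multiplication by such a generator is an isomorphism $H^{i-1}(P,k)\to H^{i+1}(P,k)$ of one dimensional spaces. The lemma follows.
\end{proof}

\subsection{An auxiliary surface}
Put
\[
C=k[N,w,t]/(t^p-Nw^p),\qquad\fa=(t,w),\qquad Z=C/\fa=k[N].
\]
We embed $C$ in $\Gamma=k[w,\delta]$ by $N=\delta^p$ and $t=w\delta$. This is the setting of Proposition \ref{prop:chain}, with $(x,y)=(w,N)$, $\Pi=C$ and $J_j=\fa^j$. We obtain the following.

\begin{corollary}\label{cor:C}
The ideals $\fa^j$, $0\le j\le p-1$, are maximal Cohen--Macaulay $C$-modules, and $\End_C(\bigoplus_{j=0}^{p-1}\fa^j)$ has finite global dimension.
\end{corollary}

We now construct a family of $P$-equivariant structures on $A$, parametrized by the formal neighborhood of $\Spec Z$ in $\Spec C$. Write $\ex(z)=\sum_{i<p}z^i/i!$.

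\begin{lemma}\label{lem:unit}
There are $\varepsilon\in\FF_p[[x_0,\ldots,x_{p-1}]]$ and $\phi\in\FF_p[[z]]$ such that
\begin{equation}\label{eq:unit}
\Nm(\varepsilon)=\ex(\sigma)\,\phi(N).
\end{equation}
Moreover $\varepsilon\equiv\ex(x_0)$ and $\phi\equiv\ex(z)$ modulo terms of degree at least $p$.
\end{lemma}
\begin{proof}
For $\varepsilon=\ex(x_0)$ and $\phi=1$, \eqref{eq:unit} holds in degrees less than $p$. Suppose that the left-hand side divided by the right-hand side is $1+b+\cdots$, with $b$ of degree $d\ge p$. Then $b$ is invariant, so $b=\Tr h+cN^{d/p}$ with $h$ of degree $d$ and $c\in\FF_p$, where $c=0$ if $p\nmid d$. Replacing $\varepsilon$ by $(1-h)\varepsilon$ and $\phi$ by $(1+cz^{d/p})\phi$ removes $b$. In the limit we get \eqref{eq:unit}, together with the congruence for $\varepsilon$.

Substituting $x_i=z$ for all $i$ in \eqref{eq:unit} gives $\varepsilon(z,\ldots,z)^p=\phi(z^p)=\phi(z)^p$. Hence $\phi(z)=\varepsilon(z,\ldots,z)$, which proves the congruence for $\phi$.
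\end{proof}

For every $n$ the element
\[
u=\phi(t)^{-1}\,\varepsilon(wx_0,\ldots,wx_{p-1})
\]
is a unit of $(C/\fa^n)\otimes_{k[N]}A$. Since $\sigma=0$ in $A$ we find
\[
\Nm(u)=\phi(t^p)^{-1}\phi(Nw^p)=1.
\]
Let $\mathcal A$ be the category of finitely generated $C$-modules killed by a power of $\fa$. For $X\in\mathcal A$ we may thus define a $(P,A)$-module by
\[
\Phi(X)=X\otimes_{k[N]}A,\qquad g(m\otimes a)=u\cdot(m\otimes ga).
\]
The functor $\Phi$ is $k[N]$-linear. It is exact because $A$ is torsion free over $k[N]$.

\begin{lemma}\label{lem:values}
Identify $kP$ with $k[t]/(t^p)$ by $g=\phi(t)^{-1}$, so that $C/(w)=kP\otimes k[N]$.
\begin{enumerate}
\item $\Phi(Y\otimes k[N])=Y\otimes A$, naturally in the representation $Y$ of $P$. In particular $\Phi(Z)=A$ and $\Phi(C/(w))\cong A\#P$.
\item $\Phi(C/(t,w^2))$ is the extension of $A$ by $A$ with class $\eta$.
\item $\Phi(C/\fa^j)\cong\Sym^{j-1}_AE$ for $1\le j\le p-1$.
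\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (2) are read off from $u$. For (3) put $\ell=x_0w-t$. We have $u\equiv\ex(\ell)$ modulo $\fa^p$, and $\Phi(C/\fa^j)=A[t,w]/(t,w)^j$. For a monomial $m$ in $t,w$ of degree $j-1-a$, send $s^am\in\Sym_A^{j-1}E$ to $a!\,m$. This is an isomorphism of $A$-modules. It sends $g(s^am)=(s+\ell)^am$ to $a!\ex(\ell)m$, so it is equivariant.
\end{proof}

\subsection{Comparing singularity categories}
Let $\Pi$ be either $C$ or $A\#P$, and let $\Dsg(\Pi)$ be the bounded derived category of finitely generated modules, modulo perfect complexes. Both rings have finite injective dimension. So by Buchweitz's theorem \cite{Bu} $\Dsg(\Pi)$ is the stable category of maximal Cohen--Macaulay (MCM) modules, and
\begin{equation}\label{eq:tate}
\Hom_{\Dsg(\Pi)}(X,Y[i])=\Ext^i_\Pi(X,Y)\qquad(i\gg0)
\end{equation}
for finitely generated modules $X,Y$. For $\Pi=A\#P$ the MCM modules are those which are projective over $A$. Let $\langle X\rangle\subset\Dsg(\Pi)$ be the smallest strictly full triangulated subcategory containing $X$.

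\begin{proposition}\label{prop:equivalence}
$\Phi$ induces an equivalence from $\langle Z\rangle\subset\Dsg(C)$ to $\langle A\rangle\subset\Dsg(A\#P)$.
\end{proposition}
\begin{proof}
The category $D^b(\mathcal A)$ is the category of bounded complexes of finitely generated $C$-modules with cohomology supported on $\Spec Z$. Its quotient by the perfect complexes it contains is a full subcategory of $\Dsg(C)$; see \cite[\S2]{Or} for both facts. Since $\fa$ is the radical of $(w)$, these perfect complexes form the thick subcategory generated by $C/(w)$ \cite{Ne}. As $\Phi(C/(w))$ is projective, $\Phi$ induces an exact functor $\langle Z\rangle\to\langle A\rangle$.

It suffices to show that this functor is bijective on $\Hom(Z,Z[i])$ for all $i\in\ZZ$. The exact sequence
\[
0\to Z\to C/(w)\xrightarrow{t}C/(w)\to Z\to0
\]
gives $Z\cong Z[2]$ in $\Dsg(C)$. So by \eqref{eq:tate} it is enough to prove that
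\begin{equation}\label{eq:ext}
\Phi:\Ext^i_C(Z,Z)\to\Ext^i_{A\#P}(A,A)=H^i(P,A)
\end{equation}
is bijective for $i\ge1$.

The maps \eqref{eq:ext} form a homomorphism of $k[N]$-algebras. By Lemma \ref{lem:values}(1,2) its image contains $H^*(P,k)$ and $\eta$. Hence \eqref{eq:ext} is surjective for $i\ge1$ by Lemma \ref{lem:cohomology}. On the other hand $Z$ has a free resolution $\cdots\to C^2\to C^2\to C$. Its first differential is $(t\ \ w)$, and the later ones alternate between
\[
\begin{pmatrix}w&t^{p-1}\\-t&-Nw^{p-1}\end{pmatrix}
\]
and its adjugate. All entries lie in $\fa$. So both sides of \eqref{eq:ext} are free $k[N]$-modules of rank two, and the surjection is a bijection.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pminusone}}\label{sec:finish}
Let $M$ be an object of $\Dsg(\Pi)$. We say that an object $X$ is \emph{$M$-finite} if there are distinguished triangles
\begin{equation}\label{eq:triangles}
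X_{i+1}\to M^{n_i}\to X_i\to X_{i+1}[1]\qquad(0\le i<c)
\end{equation}
with $X_0=X$ and $X_c\in\add M$, such that every map $M\to X_i$ factors through $M^{n_i}\to X_i$.

Put $M=\bigoplus_{j=1}^{p-1}C/\fa^j$. This object lies in $\langle Z\rangle$, since each $\fa^j/\fa^{j+1}$ is free over $Z$. In $\Dsg(C)$ we have $C/\fa^j\cong\fa^j[1]$. So by Corollary \ref{cor:C} and Lemma \ref{lem:stable} below, every object of $\Dsg(C)$ is $M$-finite. If $X\in\langle Z\rangle$ then the triangles \eqref{eq:triangles} lie in $\langle Z\rangle$. Proposition \ref{prop:equivalence} now shows that every object of $\langle A\rangle$ is $\Phi(M)$-finite.

Every graded MCM module $X$ over $A\#P$ lies in $\langle A\rangle$. Indeed, if $X\neq0$ then its lowest degree component contains a nonzero invariant $v$. The quotient $X/Av$ is again free over $A$, and we use induction on the rank. By Lemma \ref{lem:values}(3) we have $U=(A\#P)\oplus\Phi(M)$. Hence Lemma \ref{lem:stable} shows that $\Hom_{P,A}(U,X)$ has finite projective dimension over $\Lambda=\End_{P,A}(U)$.

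A resolution of $\overline\Lambda$ by finitely generated graded free modules has the form $\Hom_{P,A}(U,U_\bullet)$, where the $U_i$ are finite sums of shifts of $U$. The complex $U_\bullet$ is exact in positive homological degrees, because $A\#P$ is a summand of $U$. Since $A$ is a polynomial ring, $X=\ker(U_c\to U_{c-1})$ is a graded MCM module for $c\gg0$. Now $\Hom_{P,A}(U,X)$ is a syzygy of $\overline\Lambda$. Thus $\overline\Lambda$ has finite projective dimension, and $U$ is resolving by Lemma \ref{lem:graded}.

Finally, $E$ is the extension of $A$ by $A^2$ defined by a basis of $H^1(P,A_0\oplus A_1)$. Its isomorphism class does not depend on the basis. So $E$ is intrinsic, and hence so is $U$. \qed

\medskip

It remains to justify the passage between modules and singularity categories.

\begin{lemma}\label{lem:stable}
Let $M$ and $X$ be MCM $\Pi$-modules. Then $\Hom_\Pi(\Pi\oplus M,X)$ has finite projective dimension over $\End_\Pi(\Pi\oplus M)$ if and only if $X$ is $M$-finite in $\Dsg(\Pi)$.
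\end{lemma}
\begin{proof}
Write $H=\Hom_\Pi(\Pi\oplus M,-)$. The module $H(X)$ is projective if and only if $X\in\add(\Pi\oplus M)$, i.e.\ if and only if $X\in\add M$ in the stable category.

Let $f:M^n\to X$ be a homomorphism. Add a surjection $\Pi^m\to X$ to obtain an exact sequence of MCM modules
\[
0\to X'\to\Pi^m\oplus M^n\to X\to0.
\]
It completes $f$ to a triangle $X'\to M^n\to X\to X'[1]$. The sequence stays exact after applying $H$ if and only if every map $M\to X$ factors through $f$ in the stable category. Maps $f$ with this property exist, since $\Hom_\Pi(M,X)$ is finitely generated over the center of $\Pi$. For such $f$ the module $H(X')$ is a first syzygy of $H(X)$. Both implications follow by induction.
\end{proof}

\section{Proofs of the main results}
\subsection{Proof of Theorem \ref{th:general}}
\subsubsection{Proof of (1)}
We first choose a resolving $(P,k)$-module $U$ with the following properties.
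\begin{enumerate}
\item[(a)] $\add U$ contains all representations induced from proper subgroups of $P$.
\item[(b)] The isomorphism class of $U$ is invariant under automorphisms of $P$.
\end{enumerate}
If $P$ is cyclic we take the sum of all indecomposable representations. Its endomorphism ring is an Auslander algebra and has global dimension at most two \cite[VI.5]{ARS}. Otherwise let $U_0$ be the sum of the representations $\Ind_H^PY$, where $H$ runs through the proper subgroups and $Y$ through the indecomposable representations of $H$. This sum is finite because each $H$ is cyclic. Define
\[
U_{i+1}=\operatorname{rad}(\End_P(U_i))\,U_i,\qquad U=\bigoplus_{i\geq0}U_i.
\]
Then $U_i=0$ for $i\gg0$, and by Iyama's theorem \cite{Iy} $\End_P(U)$ has finite global dimension. Properties (a) and (b) hold by construction.

By (a) and Proposition \ref{prop:perm}, applied with $A=k$ and $B=S$, the $(P,S)$-module $M=U\otimes S$ is resolving. By Mackey's formula $\Res^G_P\Ind^G_PU$ is a sum of twists of $U$ by elements of $N_G(P)$ and of representations induced from proper subgroups. So it lies in $\add U$. Since $\Ind_P^GM=(\Ind_P^GU)\otimes S$, Lemma \ref{lem:sylow} gives a resolving $(G,S)$-module. As $G$ is small, this yields an NCR.

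\subsubsection{Proof of (2)}
By (1) we may assume that $W$ is not a permutation module for $P$, so that $p>2$. An indecomposable representation of $N_G(P)$ is a summand of some $\Ind_P^{N_G(P)}V_n$, and hence it restricts to a multiple of $V_n$. So there is a decomposition $W=W_1\oplus W_2$ of $N_G(P)$-modules in which $W_1$ restricts to $V_2$ or $V_{p-1}$ and $W_2$ restricts to a permutation module.

Put $A=\Sym(W_1)$ and $B=\Sym(W_2)$. Let $U$ be the $(P,A)$-module of Proposition \ref{prop:two} or \ref{prop:pminusone}. By Proposition \ref{prop:perm} and Remark \ref{rem:orderp}, $M=U\otimes B$ is a resolving $(P,S)$-module. In Mackey's formula for $\Res^G_P\Ind^G_PM$, the double cosets in $N_G(P)$ contribute copies of $M$, since $U$ is intrinsic. The other double cosets contribute free $S\#P$-modules. We conclude again by Lemma \ref{lem:sylow}.

\subsubsection{Proof of (3)}
Let $v\in W^*$ have stabilizer $Q$. The completion of $R$ at the image of $v$ is the ring of $Q$-invariants of the completion of $S$ at $v$. Translation by $v$ commutes with $Q$, so this ring is isomorphic to $\widehat S^Q$. By Proposition \ref{prop:obstruction} $\Cl(\widehat S^Q)$ is finitely generated. By Theorem \ref{th:class}, applied to $Q$, it is finite and has $K_2$ as a subquotient. Since $k$ is infinite we get $K_2=0$. Now apply Proposition \ref{prop:degreetwo}. \qed

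\subsection{Proof of Theorem \ref{th:main}}
If $G$ is not small then $W$ is the sum of $V_2$ and a trivial representation. In that case $R$ is a polynomial ring and all five conditions hold.

Assume that $G$ is small. The implication (1)$\Rightarrow$(2) is clear, (2)$\Rightarrow$(3) is Proposition \ref{prop:obstruction}, and (5)$\Rightarrow$(1) is Theorem \ref{th:general}(2). If (3) holds then $\Cl(\widehat R)$ is finite by Theorem \ref{th:class}, so all the vector spaces $K_d$ vanish. As the filtration is separated we obtain (4). Finally (4) implies $K_2=0$, which gives (5) by Proposition \ref{prop:degreetwo}. \qed

\subsection{Proof of Corollary \ref{cor:nccr}}
Let $F\subset W^*$ be the fixed space. By \cite{ES} the depth of $R$ is $\min(\dim W,\dim F+2)$. Since $R$ is singular and Cohen--Macaulay, $F$ has codimension two. So up to trivial summands $W$ is $V_2^{\oplus2}$ or $V_3$. The first is nearly a permutation module only for $p=2$, and the second only for $p=3$. In the remaining cases there is no NCR, by Theorem \ref{th:main}.

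In these two cases we have the NCR $\Lambda=(\End_k(U)\otimes S)^G$, with $U=V_1\oplus\cdots\oplus V_p$. Let $Y\subset\Spec R$ be the closed set where $\Lambda$ is not Cohen--Macaulay. It is contained in the image of $F$, since elsewhere $R$ is regular and $\Lambda$ is locally free. It does not contain the generic point of this image, since a reflexive module over a normal ring of dimension two is Cohen--Macaulay. Translations by $F$ act compatibly on $R$ and $\Lambda$, and they act transitively on the closed points of the image of $F$. Hence $Y$ is empty and $\Lambda$ is an NCCR. \qed

\end{document}
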